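\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sch}{Schr\"odinger }
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof of the Uniqueness of Schr\"odinger Flow on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniqueness theorems of Song and Wang for the \sch flow from a complete Riemannian manifold into a complete K\"ahler manifold. A cancellation in the Hessian of the distance function shows that the truncated $L^2$ distance of two solutions satisfies a Gronwall inequality by itself, so their derivatives never have to be compared. The proof needs no curvature or injectivity radius assumption on the domain.
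\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an $m$ dimensional Riemannian manifold and let $(N,J)$ be a K\"ahler manifold. A map $u:[0,T]\times M\to N$ is a \sch flow with initial map $u_0$ if
\begin{equation}\label{e:sch}
\left\{\begin{aligned}
\p_t u&=J(u)\tau(u),\\
u(0)&=u_0.
\end{aligned}\right.
\end{equation}
Here $\tau(u)$ denotes the tension field. This Hamiltonian flow goes back to Ding--Wang~\cite{DW1} and Terng--Uhlenbeck~\cite{TU}, and for $N=S^2$ it is the Landau--Lifshitz equation. Local solutions in Sobolev spaces were constructed by Ding--Wang~\cite{DW2} and by McGahagan~\cite{Mc}.

Ding and Wang~\cite{DW1} obtained uniqueness for $C^3$ solutions on a compact domain by subtracting two solutions in an ambient Euclidean space. For $M=\Real^m$, McGahagan~\cite{Mc} lowered the required regularity by comparing the differentials of the solutions through parallel transport in $N$. Song and Wang~\cite{SW} made her method intrinsic and extended it to complete domains, for solutions in the spaces
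\[\begin{aligned}
\Sp_\infty&=W^{2,2}\cap\dot W^{1,\infty}\cap\dot W^{2,\infty}(M,N),\\
\Sp_m&=W^{[\frac m2]+1,2}\cap\dot W^{1,\infty}\cap\dot W^{2,m}(M,N),
\end{aligned}\]
where $u\in\dot W^{k,p}$ means that $|\n^ku|\in L^p$. The same method was later adapted to the Neumann problem by Chen and Wang~\cite{CW}. Shimizu~\cite{Sh} combined it with Yudovich's argument to treat $H^2$ solutions from $\Real^2$ to $S^2$, whose gradients may be unbounded. Other difference estimates for the target $S^2$ can be found in \cite{MZW,JS}.

The proofs in \cite{Mc,SW,CW,Sh} all estimate the difference of two solutions together with the difference of their first derivatives, and most of the work goes into the latter. In this paper we show that the second estimate can be omitted. Manifolds are assumed to be connected and without boundary, $d$ denotes the distance function of $N$, and the usual notion of a strong solution is recalled in Section~\ref{s:sol}.

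\begin{thm}\label{t:main}
Let $M$ be a complete Riemannian manifold and let $N$ be a complete K\"ahler manifold with bounded curvature and positive injectivity radius. Let $u_1,u_2$ be strong solutions of the \sch flow with
\begin{equation}\label{e:class}
|\n u_1|,\ |\n u_2|\in L^2\big([0,T],L^2(M)\cap L^\infty(M)\big).
\end{equation}
Then $D(t):=\int_M\min\{d(u_1(t),u_2(t)),1\}^2dv$ satisfies
\begin{equation}\label{e:stab}
D(t)\le C\,D(0)\exp\Big(C\int_0^t\big(\norm{\n u_1}_{L^\infty}^2+\norm{\n u_2}_{L^\infty}^2\big)dt'\Big),\qquad t\in[0,T],
\end{equation}
where $C$ depends only on $N$. In particular, if the initial maps agree, then $u_1=u_2$ a.e.\ on $[0,T]\times M$.
\end{thm}

This contains both main theorems of \cite{SW}, which we state together. Bounded geometry means positive injectivity radius and bounds for the curvature tensor and its derivatives.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{SW}}]\label{t:SW}
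Let $M$ be complete and let $N$ be a complete K\"ahler manifold with bounded geometry. Assume that either
\begin{enumerate}
\item $M$ has bounded Ricci curvature, and $\Sp=\Sp_\infty$; or
\item $m\ge3$, $M$ has bounded curvature and positive injectivity radius, and $\Sp=\Sp_m$.
\end{enumerate}
Then any two solutions of \eqref{e:sch} in $L^\infty([0,T],\Sp)$ with the same initial map $u_0\in\Sp$ agree a.e.\ on $[0,T]\times M$.
\end{thm}

\begin{rem}
By Theorem~\ref{t:main}, several hypotheses of Theorem~\ref{t:SW} can be dropped: the curvature and injectivity radius assumptions on $M$, the bounds on the derivatives of the curvature of $N$, and the $L^\infty$ or $L^m$ bound on $\n^2u$. Second derivatives of the solutions serve only to justify one integration by parts.
\end{rem}

The proof is given in Section~\ref{s:proof}. Its starting point is taken from \cite[Section 3.3]{SW}: regard $w=(u_1,u_2)$ as a map into $N\times N$, differentiate $\int_Md^2(w)dv$ in time, and integrate by parts. This produces Hessian terms $\n^2d^2(X,JX)$, where $X=(X_1,X_2)$ is a spatial derivative of $w$. In \cite{SW} they are estimated by a bound valid for an arbitrary pair of vectors, which gives
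\[|\n^2d^2(X,JX)|\le 2|\mathcal PX_2-X_1|^2+Cd^2|X|^2,\]
with $\mathcal P$ the parallel transport. The first term on the right is the reason why a first-order energy is needed there.

The new observation is that this term is absent. The leading part of the Hessian is Hermitian, so it vanishes on the pair $(X,JX)$, and only a curvature term of size $d^2|X|^2$ remains. We prove this by the classical Jacobi field description of the Hessian of $d^2$, which is familiar from the uniqueness theory of harmonic maps~\cite{JK,SY}. Since no parallel transport between the solutions is involved, we may also truncate $d^2$ away from the diagonal. Thus there is no need to show first that the solutions stay close to each other.

\section{Preliminaries}

Let $N$ be as in Theorem~\ref{t:main}. Fix $K>0$ with $|R^N(X,Y)Z|\le K|X||Y||Z|$ for all $X,Y,Z$, and put $\de=\min\{\operatorname{inj}(N),K^{-1/2}\}$. We give $N\times N$ the product K\"ahler structure, whose connection and complex structure are again denoted by $\n$ and $J$.

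\subsection{Strong solutions}\label{s:sol}

A measurable map $u:[0,T]\times M\to N$ is a \emph{strong solution} of \eqref{e:sch} if
\begin{itemize}
\item[(a)] for a.e.\ $t$, the map $u(t,\cdot)$ is continuous and of class $W^{2,2}_{loc}$ in local coordinates;
\item[(b)] for a.e.\ $x$, the curve $u(\cdot,x)$ is absolutely continuous and starts at $u_0(x)$, and $|\p_tu|$ is integrable on compact subsets of $[0,T]\times M$;
\item[(c)] $\p_tu=J\tau(u)$ almost everywhere.
\end{itemize}
Recall that $\tau(u)=\sum_i\n^2u(e_i,e_i)$ for a local orthonormal frame $\{e_i\}$ of $M$. We write $\n_iu=du(e_i)$. If $u_1,u_2$ are strong solutions, then $w=(u_1,u_2)$ is a strong solution with target $N\times N$, because $\tau(w)=(\tau(u_1),\tau(u_2))$.

\subsection{Hessian of distance function}

Let $f=\frac12d^2$, viewed as a function on $N\times N$. It is smooth on the open set $\{d<\de\}$.

\begin{lem}\label{l:Hessian}
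At every point of $\{d<\de\}$ and for every tangent vector $X$ of $N\times N$,
\[|\n f|^2=4f,\qquad |\n^2f(X,JX)|\le 3Kf|X|^2.\]
\end{lem}

\begin{proof}
For $y=(y_1,y_2)$ in this set, let $\ga=\ga_y:[0,1]\to N$ be the minimizing geodesic from $y_1$ to $y_2$. It depends smoothly on $y$, also along the diagonal, and $|\ga'|=d$. The first variation formula gives
\begin{equation}\label{e:grad}
\n f(y)=(-\ga_y'(0),\ga_y'(1)).
\end{equation}
Hence $|\n f|^2=2d^2=4f$.

Let $y(r)$ be a curve through $y$ with velocity $X=(X_1,X_2)$ at $r=0$. Then $V=\p_r\ga_{y(r)}|_{r=0}$ is a Jacobi field along $\ga$ with $V(0)=X_1$ and $V(1)=X_2$. We denote its covariant derivatives along $\ga$ by $V'$ and $V''$. Differentiating \eqref{e:grad} in $r$ and using $\n_r\p_s\ga=\n_s\p_r\ga$, we find $\n_X\n f=(-V'(0),V'(1))$. Since $J$ is parallel and $\ip{V'}{JV'}=0$, it follows that
\begin{equation}\label{e:key}
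\n^2f(X,JX)=\ip{V'}{JV}\Big|_{s=0}^{s=1}
=\int_0^1\big(\ip{V''}{JV}+\ip{V'}{JV'}\big)ds
=\int_0^1\ip{V''}{JV}ds.
\end{equation}

The Jacobi equation $V''+R^N(V,\ga')\ga'=0$ gives $|V''|\le Kd^2|V|$. In a parallel orthonormal frame along $\ga$, the field $V$ differs from the linear interpolation of its end values by at most $\frac18\max|V''|$. As $Kd^2\le1$, we get
\[\max|V|\le|X|+\tfrac18\max|V|,\]
that is, $\max|V|\le\frac87|X|$. Therefore \eqref{e:key} yields
\[|\n^2f(X,JX)|\le Kd^2\max|V|^2\le\tfrac{128}{49}Kf|X|^2\le 3Kf|X|^2.\qedhere\]
\end{proof}

\subsection{Truncation of distance function}

Set $a=\de^2/8$. Choose a smooth nondecreasing function $\chi$ on $[0,\infty)$ which equals the identity on $[0,a]$ and is constant on $[2a,\infty)$, and define $\rho=\chi(f)$. Since $\{f\le2a\}\subset\{d<\de\}$, the function $\rho$ is smooth on all of $N\times N$.

\begin{lem}\label{l:rho}
There is a constant $C_0$, depending only on $N$, such that on $N\times N$
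\begin{gather}
C_0^{-1}\min\{d,1\}^2\le\rho\le C_0\min\{d,1\}^2,\label{e:rho1}\\
|\n\rho|^2\le C_0\rho,\qquad |\n^2\rho(X,JX)|\le C_0\rho|X|^2.\label{e:rho2}
\end{gather}
\end{lem}

\begin{proof}
We have $\rho=\frac12d^2$ where $f\le a$, and $a\le\rho\le\chi(2a)$ elsewhere. This gives \eqref{e:rho1}. Where $f>2a$, the derivatives of $\rho$ vanish. Where $f\le2a$, we have $f\le2\rho$, and Lemma~\ref{l:Hessian} gives $|\n\rho|^2=4(\chi')^2f$ and
\[|\n^2\rho(X,JX)|=\big|\chi'\,\n^2f(X,JX)+\chi''\ip{\n f}{X}\ip{\n f}{JX}\big|
\le\big(3K|\chi'|+4|\chi''|\big)f|X|^2.\]
Since $\chi'$ and $\chi''$ are bounded, \eqref{e:rho2} follows.
\end{proof}

\section{Proof of Uniqueness}\label{s:proof}

\subsection{Outline of the proof}

Let $u_1,u_2$ be as in Theorem~\ref{t:main} and let $w=(u_1,u_2)$. We will apply Gronwall's inequality to
\[Q(t):=\int_M\rho(w(t,x))\,dv,\]
which is comparable to $D(t)$ by \eqref{e:rho1}. As $M$ may be noncompact, we localize with the standard cut-off functions of a complete manifold (cf.\ \cite{G}). Fix $x_0\in M$ and, for $R>0$, put
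\[\eta_R(x):=\min\big\{1,\max\{0,\,2-d_M(x,x_0)/R\}\big\},\qquad
Q_R(t):=\int_M\eta_R^2\,\rho(w(t,x))\,dv.\]
The function $\eta_R$ is Lipschitz with $|\n\eta_R|\le1/R$, and it increases to $1$ as $R\to\infty$. Its support is compact because $M$ is complete. In particular, $Q_R$ is bounded on $[0,T]$.

\subsection{Estimate of $Q_R$}

Consider the time-dependent vector field on $M$
\[Z:=\sum_i\ip{\n\rho(w)}{J\n_iw}\,e_i,\]
which does not depend on the choice of the frame. Its components in local coordinates are smooth functions of $(x,w)$ multiplied by first derivatives of $w$. So by (a), for a.e.\ $t$ it belongs to $W^{1,1}_{loc}$ and may be differentiated by the chain and product rules. Using $\n J=0$, we obtain
\[\dv Z=\sum_i\n^2\rho(\n_iw,J\n_iw)+\ip{\n\rho(w)}{J\tau(w)}.\]
By (b) and (c), the last term equals $\p_t\rho(w)$. Thus, almost everywhere,
\begin{equation}\label{e:law}
\p_t\rho(w)=\dv Z-\sum_i\n^2\rho(\n_iw,J\n_iw).
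\end{equation}

We multiply \eqref{e:law} by $\eta_R^2$ and integrate over $[0,t]\times M$. Since $|\n\rho|$ is bounded, (b) and Fubini's theorem show that the left side becomes $Q_R(t)-Q_R(0)$. On the right side we integrate by parts on each time slice. This gives
\[Q_R(t)-Q_R(0)=-\int_0^t\!\int_M\Big(2\eta_R\ip{\n\eta_R}{Z}+\eta_R^2\sum_i\n^2\rho(\n_iw,J\n_iw)\Big)dv\,dt'.\]
By \eqref{e:rho2}, the two terms of the integrand satisfy
\begin{gather*}
|2\eta_R\ip{\n\eta_R}{Z}|\le\frac2R\,\eta_R\sqrt{C_0\rho(w)}\,|\n w|
\le\frac1R\big(\eta_R^2\rho(w)+C_0|\n w|^2\big),\\
\Big|\eta_R^2\sum_i\n^2\rho(\n_iw,J\n_iw)\Big|\le C_0|\n w|^2\,\eta_R^2\rho(w).
\end{gather*}
Let $E=\int_0^T\!\int_M|\n w|^2dv\,dt$ and $L(t)=\norm{\n w(t)}_{L^\infty}^2$. By \eqref{e:class}, $E$ is finite and $L$ is integrable on $[0,T]$. Since $Q_R(0)\le Q(0)$, we conclude that
\begin{equation}\label{e:QR}
Q_R(t)\le Q(0)+\frac{C_0E}{R}+\int_0^t\Big(C_0L(t')+\frac1R\Big)Q_R(t')\,dt'.
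\end{equation}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $Q(0)<\infty$. Gronwall's inequality applied to \eqref{e:QR} gives
\[Q_R(t)\le\Big(Q(0)+\frac{C_0E}{R}\Big)\exp\Big(\frac TR+C_0\int_0^tL(t')\,dt'\Big).\]
Letting $R\to\infty$, we obtain by monotone convergence
\[Q(t)\le Q(0)\exp\Big(C_0\int_0^tL(t')\,dt'\Big).\]
Together with \eqref{e:rho1} and $|\n w|^2=|\n u_1|^2+|\n u_2|^2$, this proves \eqref{e:stab}. If the initial maps agree, then $D(t)=0$ for every $t$, so $u_1=u_2$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:SW}]
In both cases $\Sp\subset W^{2,2}\cap\dot W^{1,\infty}$, because $[m/2]+1\ge2$ when $m\ge3$. Hence a solution $u\in L^\infty([0,T],\Sp)$ satisfies \eqref{e:class}. Almost every time slice is Lipschitz and locally $W^{2,2}$, which is (a). Moreover $|\p_tu|=|\tau(u)|\in L^\infty([0,T],L^2(M))$, so $u$ has a representative which is absolutely continuous in $t$ for a.e.\ $x$ and satisfies (b) and (c). This holds whether the Sobolev spaces are defined by covariant derivatives or by an isometric embedding of $N$ in a Euclidean space, since in the latter case $\tau(u)$ is the tangential part of $\Delta u$. Thus Theorem~\ref{t:main} applies.
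\end{proof}

\end{document}
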